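# A short proof of Avramidi's theorem on compact group actions on aspherical manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramidi proved that a tame aspherical manifold with residually finite fundamental group and nonzero Euler characteristic has no nontrivial homotopically trivial periodic diffeomorphism, and that its deck group normalizes no nontrivial compact Lie group. We give a short proof that uses no $L^2$-theory. A count of balls shows that the mod $p$ Betti numbers of a suitable finite cover are almost symmetric about half the dimension of the manifold, and also about half the dimension of a fixed set. Two different reflections compose to a translation, so all the Betti numbers are small and the Euler characteristic vanishes.

## 1. Introduction

A complete Riemannian manifold has *bounded geometry* if its sectional curvatures are bounded above and below and its injectivity radius has a positive lower bound. Call a connected smooth manifold *tame* if it has a complete finite volume metric whose lift to the universal cover has bounded geometry. Examples are finite volume aspherical locally symmetric manifolds and finite manifold covers of moduli spaces of curves.

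**Theorem** (Avramidi). *Let $M$ be a tame aspherical manifold such that $\Gamma=\pi_1M$ is residually finite. Suppose that $M$ is homotopy equivalent to a finite complex and that $\chi(M)\neq0$. Then:*

* **(a)** *Every periodic diffeomorphism of $M$ that is homotopic to the identity is the identity.*
* **(b)** *The deck group $\Gamma$ does not normalize any nontrivial compact Lie group $K<\mathrm{Diff}(\widetilde M)$. In particular, it commutes with no such group.*
* **(c)** *For every complete Riemannian or Finsler metric on $M$, the isometry group is finite and injects into $\mathrm{Out}(\Gamma)$.*

Parts (a) and (b) are the main result, Theorem 3, of [A1], and (c) is its Theorem 4. (Numbering and comparisons refer to the 2011 arXiv text.) There $M$ is assumed to be the interior of a compact manifold with boundary, which implies our finiteness hypothesis. The applications in [A1], including Royden's theorem for arbitrary complete finite volume metrics, are deduced from this theorem by the methods of Farb and Weinberger [FW] and by rigidity theorems. We do not change those deductions.

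### Previous proofs

For closed manifolds, (a) and (c) follow from a theorem of Borel, published in [CR]. By Smith theory the fixed set carries all the mod $p$ homology, including the fundamental class. The difficulty for open manifolds is that there is no such class.

The only proof I know in the generality above is that of [A1]. It combines the Cheeger–Gromov theorem that the boundary is $L^2$-acyclic with Lück's approximation theorem to find a cover with many rational intersections. It then reaches a contradiction by computing with the Thom class of the fixed set, using $\mathbb Z/p^N$ coefficients to connect rational and mod $p$ information. Compact groups are treated by removing characteristic subgroups one at a time.

Avramidi later gave other proofs under different hypotheses. The paper [A2] treats locally symmetric spaces, including those with $\chi=0$, using periodic flats and the Tits building. The paper [A3] treats manifolds whose boundary has a "small singular model". It simplifies the case of moduli spaces of closed surfaces, using the curve complex and Harer's dimension formulas. Both need information about the boundary that the Theorem does not assume.

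### What is new

The new contribution is the proof, which occupies Sections 2–4.

1. A count of balls, valid over any field, replaces the Cheeger–Gromov theorem, Lück approximation and the changes of coefficients.
2. A one-line inequality, (2) below, replaces the tubular neighbourhood, Thom class and intersection calculus. It needs no geometric control of the fixed set.
3. All groups $K$ of positive dimension are treated at once, by using the fixed sets of a whole conjugacy class of involutions.

The third point also avoids a delicate step in [A1, §7]. There a centreless semisimple $K$ is handled by splitting $K\Gamma'$ as a direct product, with $\Gamma'$ of finite index in $\Gamma$. The factor commuting with $K$ is isomorphic to $\Gamma'$, but need not act by deck transformations, so the tameness hypothesis does not directly apply to it. We never change the action on $\widetilde M$.

Several ideas are borrowed. The Smith theory step is that of Borel and Conner–Raymond. Passing to a cover in which the ends contribute little, and exploiting a shift of degree by the codimension, are ideas of [A1]; in [A2] such a shift is obtained from Poincaré duality. Cheeger and Gromov used finite volume to make $L^2$-Betti numbers symmetric, and so to detect dimension [CG1, CG2]. Bounding homology by the nerve of a cover by balls is classical.

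A footnote in [A1] says that the finiteness hypothesis can be dropped if $\chi$ is replaced by the $L^2$-Euler characteristic. The Appendix proves that variant of (a) and (b). It is not needed for the Theorem.

### Conventions and tools

Homology and cohomology have coefficients in $\mathbb F_p$ unless stated otherwise, and $b_j=\dim H_j$. We write $H^j_!$ for the image of $H^j_c\to H^j$. It consists of the classes that vanish outside some compact set.

Besides basic algebraic topology and the maximal torus theorem, the proofs of (a) and (b) use the following textbook facts.

* **Comparison geometry.** Under bounded geometry there is $r>0$ such that all balls of radius at most $r$ are strongly convex. The volumes of the balls of a given radius lie between two positive constants.
* **Nerve lemma** [H, Cor. 4G.3]. In a manifold, a finite union of open sets, all of whose nonempty intersections are contractible, is homotopy equivalent to the nerve.
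* **Poincaré duality** [H, Thm. 3.35]. Every $\mathbb F_p$-oriented $k$-manifold $Y$ satisfies $H^j_c(Y)\cong H_{k-j}(Y)$, naturally for open inclusions.
* **Smith's theorem** [B, Ch. III]. The fixed set of a diffeomorphism of prime order $p$ of a contractible manifold is a properly embedded submanifold with the $\mathbb F_p$-homology of a point.

## 2. Almost all cohomology has compact support

In Sections 2 and 3, $X$ is a connected $n$-manifold of bounded geometry, not necessarily contractible. A residually finite group $\Gamma$ acts on $X$ freely, properly discontinuously and isometrically, and $N=X/\Gamma$ has finite volume.

Let $\rho$ be the distance from a base point of $N$, and let $D_R$ be the compact set $\{\rho\le R\}$. For a normal subgroup $\Gamma'$ of finite index $d$, put $N'=X/\Gamma'$. We write $Z'$ for the preimage in $N'$ of a set $Z\subset N$, and we also regard $\rho$ as a function on $N'$.

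**Lemma 1.** *Let $\delta>0$. For every large enough $R$ there is a finite set $E\subset\Gamma\setminus\{1\}$ with the following property. If $\Gamma'$ misses $E$, then there are open sets $A\subset U\subset N'$, each homotopy equivalent to a finite complex, such that*

$$D_R'\subset U\subset D_{R+1}',\qquad U\setminus A\text{ is compact},\qquad b_j(A)\le\delta d\ \text{ for all }j.$$

*Proof.* Fix $r\le 1/3$ such that $r$-balls in $X$ are strongly convex. Choose $v,w>0$ so that in $X$ the $r/2$-balls have volume at least $v$ and the unit balls have volume at most $w$.

Let $B\subset X$ be the closed $(R+1)$-ball about a lift of the base point, and put
$$E=\{\gamma\ne1:\gamma B\cap B\neq\emptyset\}.$$
If the normal subgroup $\Gamma'$ misses $E$, then $X\to N'$ is injective on every $\Gamma$-translate of $B$. Hence it is injective on every unit ball whose centre lies over $D_R$.

Choose a maximal $r$-separated subset of $D_R'$. The open $r$-balls about its points cover $D_R'$. Let $U$ be their union. Let $A$ be the union of those that are not contained in $\{\rho<R\}$, and let $q$ be the number of these. Then $U\setminus A=D_R'\setminus A$ is compact.

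Any family of the balls with a common point lifts into one of the unit balls above, where its intersection is convex. So the nerve lemma applies to $U$ and to $A$.

The concentric $r/2$-balls are disjoint and have volume at least $v$. Therefore each $r$-ball meets at most $w/v$ of the $r$-balls, and the nerve of $A$ has at most $2^{w/v}q$ simplices. The $q$ half-size balls belonging to $A$ lie outside $D'_{R-1}$, so $qv\le d\cdot\mathrm{vol}(N\setminus D_{R-1})$. Thus

$$b_j(A)\le \frac{2^{w/v}}{v}\,\mathrm{vol}(N\setminus D_{R-1})\cdot d .$$

Since $N$ has finite volume, this is at most $\delta d$ for large $R$. ∎

Call a compact set $Z\subset N$ a *core* if the identity of $N$ is homotopic to a map into $Z$. A core exists if $N$ is homotopy equivalent to a finite complex. The homotopy lifts to $N'$, so for every set $O$ with $Z'\subset O\subset N'$,

$$H^*(N')\to H^*(O)\text{ is injective and }H_*(O)\to H_*(N')\text{ is surjective.}\tag{1}$$

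**Lemma 2.** *Suppose that $N$ is homotopy equivalent to a finite complex. For every $\delta>0$ there is a finite cover $N'$, of some degree $d$, with*
$$\dim H^j_!(N')\ge b_j(N')-\delta d\quad\text{for all }j.$$

*Proof.* Apply Lemma 1 with $R$ so large that $D_R$ contains a core. Residual finiteness provides a subgroup $\Gamma'$ that misses $E$. The classes in $H^j(N')$ that vanish on $A$ form a subspace of codimension at most $\delta d$. We show that each such class $\alpha$ lies in $H^j_!(N')$.

Let $V$ be the complement of the compact set $U\setminus A$. Then $U\cup V=N'$ and $U\cap V=A$. By Mayer–Vietoris, some class in $H^j(N')$ agrees with $\alpha$ on $U$ and vanishes on $V$. By (1), that class is $\alpha$. ∎

## 3. Two reflections

**Proposition 3.** *Suppose that $N$ is homotopy equivalent to a finite complex and that $\chi(N)\ne0$. Let $Y\subset X$ be a $\Gamma$-invariant properly embedded submanifold with $H_*(X,Y)=0$. If $p$ is odd, assume that $X$ and $Y$ are orientable. Then $Y=X$.*

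*Proof.* Since $H_0(Y)\cong H_0(X)$, the manifold $Y$ is nonempty and connected. Let $k$ be its dimension. If $k=n$, then $Y$ is open and closed in $X$, and we are done. So suppose that $k<n$. For odd $p$, replace $\Gamma$ by a subgroup of index at most $4$ that preserves the orientations of $X$ and $Y$.

Fix $\delta>0$ and take $N'$ from Lemma 2. Put $Y'=Y/\Gamma'$ and $b_j=b_j(N')$. The singular chain complex $C_*(X,Y)$ is an acyclic complex of free $\mathbb F_p[\Gamma']$-modules that vanishes in negative degrees, so it is contractible. Taking coinvariants gives $H_*(N',Y')=0$.

Restriction $H^j(N')\to H^j(Y')$ is therefore injective. It sends $H_!^j(N')$ into $H^j_!(Y')$, because $Y'$ is closed in $N'$. Poincaré duality on $Y'$ now gives

$$b_j-\delta d\ \le\ \dim H^j_!(N')\ \le\ \dim H^j_c(Y')\ =\ b_{k-j}(Y')\ =\ b_{k-j}.\tag{2}$$

The same inequality holds with $X$ in place of $Y$, that is, with $n$ in place of $k$. Combining the two,

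$$b_j\ \le\ b_{n-j}+\delta d\ \le\ b_{j-(n-k)}+2\delta d.\tag{3}$$

Since $n-k\ge1$ and Betti numbers vanish in negative degrees, induction gives $b_j\le2(j+1)\delta d$ for $j\ge 0$. Hence

$$d\,|\chi(N)|=|\chi(N')|\le\sum_{j=0}^n b_j\le(n+1)(n+2)\,\delta d .$$

As $\delta$ was arbitrary, $\chi(N)=0$, a contradiction. ∎

## 4. Proof of the Theorem

Give $\widetilde M$ the lift of a metric provided by tameness. The hypotheses pass to finite covers of $M$, so in (b) we may replace $\Gamma$ by any subgroup of finite index.

### Part (b) for finite $K$

Choose $g\in K$ of prime order $p$. After passing to finite index, $\Gamma$ commutes with $g$, and so preserves its fixed set $F\subset\widetilde M$. By Smith's theorem, $H_*(\widetilde M,F)=0$.

The contractible manifold $\widetilde M$ is orientable. If $p$ is odd, then $F$ is orientable too: $g$ acts on the normal bundle of $F$ without real eigenvalues, which gives that bundle a complex structure.

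Proposition 3 gives $F=\widetilde M$. So $g=1$, a contradiction.

### Part (b) for $\dim K>0$

Take $p=2$, and replace $K$ by its identity component. Let $T$ be a maximal torus, let $g\in T$ be an involution, and let $C\subset K$ be the conjugacy class of $g$. The closed connected manifold $C$ has three properties.

* *After passing to finite index, $\Gamma$ preserves $C$ under conjugation.* Indeed, every involution is conjugate into $T$, so there are only finitely many classes of involutions.
* *This action of $\Gamma$ preserves a Riemannian metric on $C$.* The negative of the Killing form is an inner product on $[\mathfrak k,\mathfrak k]$ that is invariant under all automorphisms of $K$. Each tangent space of $C$ is canonically a quotient of $[\mathfrak k,\mathfrak k]$; give it the quotient inner product.
* *$\chi(C)>0$.* The fixed set of $T$ acting on $C$ by conjugation is the finite nonempty set $C\cap T$, so $\chi(C)=|C\cap T|$.

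Now put
$$X=\widetilde M\times C,\qquad \gamma(x,c)=(\gamma x,\gamma c\gamma^{-1}),\qquad Y=\{(x,c):cx=x\}.$$
The product metric on $X$ is $\Gamma$-invariant and has bounded geometry. The quotient $N=X/\Gamma$ is a bundle over $M$ with fibre $C$. So it has finite volume, is homotopy equivalent to a finite complex, and satisfies $\chi(N)=\chi(M)\chi(C)\ne0$.

The set $Y$ is closed and $\Gamma$-invariant. Its fibre over $hgh^{-1}\in C$ is $hF$, where $F$ is the fixed set of $g$. Local sections of the map $K\to C$, $h\mapsto hgh^{-1}$, therefore exhibit $Y$ as a smooth subbundle of $X\to C$ with fibre $F$.

Both $F$ and $\widetilde M$ have the $\mathbb F_2$-homology of a point. So $Y\to C$ and $X\to C$ are homology isomorphisms, and $H_*(X,Y)=0$. Proposition 3 gives $Y=X$. So $g=1$, a contradiction. This proves (b).

### Part (a)

First, $\Gamma$ has trivial centre. This is Gottlieb's theorem [G], and here it has a short proof. Suppose that $z\neq1$ is central. Take a finite simplicial $K(\Gamma,1)$, and its cover corresponding to a finite index normal subgroup that misses $z$. Then $z$ acts on this cover without fixed points. It is also homotopic to the identity, because it induces the trivial outer automorphism of the fundamental group. The Lefschetz theorem gives $\chi(M)=0$, a contradiction.

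Now let $f^q=\mathrm{id}$ with $q\geq1$, and suppose that $f$ is homotopic to the identity. Lift the homotopy, starting at $\mathrm{id}_{\widetilde M}$. It ends at a lift $\tilde f$ of $f$, which commutes with $\Gamma$ by uniqueness of lifts. Then $\tilde f^{\,q}$ is a central deck transformation, so it is trivial. By (b), the finite group $\langle\tilde f\rangle$ is trivial. Hence $f=\mathrm{id}$.

### Part (c)

The isometry group $G$ of a connected Riemannian or Finsler manifold is a Lie group acting smoothly and properly [MS, DH]. Let $Z\subset M$ be a core. We claim that $\varphi Z$ meets $Z$ for every $\varphi\in G$.

Apply Lemma 2 to $M$, with its tame metric, taking $p=2$ and $\delta<1/(\dim M+1)$. Since $\sum_j b_j(M')\ge d\,|\chi(M)|\ge d$, we get $H^*_!(M')\neq0$.

Suppose that $\varphi Z$ misses $Z$. Then the open set $O=M'\setminus(\varphi Z)'$ contains $Z'$. By (1) and Poincaré duality, $H^*_c(O)\to H^*_c(M')$ is onto. So every class in $H^*_!(M')$ vanishes on $(\varphi Z)'$. But $\varphi Z$ is also a core, so (1) gives $H^*_!(M')=0$. This contradiction proves the claim.

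By the claim and properness, $G$ is compact. The kernel of $G\to\mathrm{Out}(\Gamma)$ contains the identity component, so it is a compact Lie group. Its elements are homotopic to the identity, because $M$ is aspherical. By (a) the kernel is torsion-free, hence trivial. So $G$ is finite and injects into $\mathrm{Out}(\Gamma)$. ∎

## Appendix. Manifolds of infinite type

The following statement includes the variant of (a) and (b) sketched in [A1, §6.1]. Its hypothesis concerns $L^2$-Betti numbers, so some $L^2$-theory now enters.

**Addendum.** *Parts (a) and (b) hold for every tame aspherical manifold whose fundamental group is residually finite and has a nonzero $L^2$-Betti number.*

We use the fact that $L^2$-Betti numbers are multiplied by the index on passing to a subgroup of finite index, together with three standard results. Below, $Z\subset W$ are finite subcomplexes of a triangulation of $N$, and $\beta_j(Z,W)$ is the von Neumann dimension of the image of the induced map on the $j$th $L^2$-homology of their $\Gamma$-covers.

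1. $b_j^{(2)}(X;\Gamma)=\sup_Z\inf_{W\supset Z}\beta_j(Z,W)$ [L2, Thm. 6.13].
2. Along a chain of finite index normal subgroups with trivial intersection, $d^{-1}\operatorname{rank}\big(H_j(Z';\mathbb Q)\to H_j(W';\mathbb Q)\big)$ tends to $\beta_j(Z,W)$. This is Lück's approximation theorem [L1], applied to the terms of the exact sequence of $(W,Z)$.
3. If a group has infinite centre, then all its $L^2$-Betti numbers vanish [CG2].

*Proof.* We first show that Proposition 3 remains true if its two hypotheses on $N$ are replaced by $b_j^{(2)}(X;\Gamma)>0$ for some $j$. As before, suppose that $k<n$ and, for odd $p$, that $\Gamma$ preserves the orientations.

By result 1, choose $Z$ and $c>0$ with $\beta_j(Z,W)>c$ for all $W$. Take $\delta<c/(2n+2)$. Take $R$ as in Lemma 1 with $Z\subset D_R$, and take $W\supset D_{R+1}$. By result 2, there is a $\Gamma'$ missing $E$ for which $H_j(Z';\mathbb Q)\to H_j(W';\mathbb Q)$ has rank greater than $cd$. This map factors through the homology of $U$, which is homotopy equivalent to a finite complex. So
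$$b_j(U)\ge \dim H_j(U;\mathbb Q)>cd.$$

Since $U\setminus A$ is compact, the image of $H^i_c(U)\to H^i(U)$ contains every class that vanishes on $A$. So it has codimension at most $\delta d$. By restriction and extension by zero, this map factors as

$$H^i_c(U)\to H^i_c(U\cap Y')\xrightarrow{\ e\ }H^i_c(Y')\to H^i(Y')\cong H^i(N')\to H^i(U).$$

The map $e$ is Poincaré dual to $H_{k-i}(U\cap Y')\to H_{k-i}(Y')\cong H_{k-i}(N')$, which factors through $H_{k-i}(U)$. Therefore
$$b_i(U)-\delta d\le b_{k-i}(U)\quad\text{for all } i.$$
This is (2) for $U$, and it also holds with $n$ in place of $k$. As in (3), we get $b_j(U)\le2(n+1)\delta d<cd$, a contradiction.

The proofs of (a) and (b) now go through with two changes. First, $\Gamma$ is torsion-free, so its centre is trivial by result 3.

Second, we must check that $X=\widetilde M\times C$ has a nonzero $L^2$-Betti number. The group $\mathrm{Isom}(C)$ is compact, so after passing to finite index $\Gamma$ acts trivially on $H_*(C;\mathbb Q)$. Consider the Serre spectral sequence of $N\to M$ with coefficients in the group von Neumann algebra. Its term $E^2_{i,q}$ has dimension $b_i^{(2)}(\Gamma)\dim H_q(C;\mathbb Q)$. Let $j$ be least with $b^{(2)}_j(\Gamma)>0$. All differentials leaving position $(j,0)$ land in modules of dimension zero, and none enter it. Hence $b^{(2)}_j(X;\Gamma)>0$. ∎
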